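\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\odd}{\mathrm{odd}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}

\title{A short computation of the Voros coefficients\\
of the second Painlev\'e equation with a large parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Iwaki expressed the Voros coefficient of the second Painlev\'e equation
$(P_{\rm II})$, and that of the associated Schr\"odinger equation
$(SL_{\rm II})$, in terms of Bernoulli numbers. We deduce both formulas from
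one observation about $2\times2$ systems. If the two components solve the same
scalar equation at neighbouring values of the parameter, then the Voros
coefficient can be read off from the product of the off-diagonal entries.
The proof uses only leading terms at infinity, and no action integral has to be
evaluated.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

In the exact WKB analysis of the second Painlev\'e equation
\[
(P_{\rm II}):\quad \frac{d^2\lambda}{dt^2}=\eta^2(2\lambda^3+t\lambda+c)
\qquad(c\ne0),
\]
a transseries solution can be normalized either at a turning point or at
$t=\infty$. Iwaki \cite{I1} showed that the two normalizations differ by a
factor $e^W$ in the free parameter, and he called the formal series $W$ the
\emph{$P$-Voros coefficient}. The jump of its Borel sum at $\arg c=\pi/2$
underlies his connection formula for the parametric Stokes phenomenon.
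His main theorem determines $W$. (All definitions are recalled in
Sections~2.1 and~4.1.)

\begin{theo}[{\cite[Theorem 1.1]{I1}}]\label{thm:W}
Define the Bernoulli numbers by $s/(e^s-1)=\sum_{m\ge0}B_ms^m/m!$. Then
\begin{equation}\label{eq:main}
W(c,\eta)=-\sum_{n=1}^\infty\frac{2^{1-2n}-1}{2n(2n-1)}\,B_{2n}\,(c\eta)^{1-2n}.
\end{equation}
\end{theo}

A companion theorem concerns the linear equation whose isomonodromic
deformation is governed by $(P_{\rm II})$. With $\hbar=\eta^{-1}$ and
$\nu=\hbar\,d\lambda/dt$, this equation is
\begin{gather*}
(SL_{\rm II}):\quad \hbar^2\frac{\partial^2\psi}{\partial x^2}=Q\psi,\\
Q=x^4+tx^2+2cx+\nu^2-(\lambda^4+t\lambda^2+2c\lambda)
-\frac{\hbar\nu}{x-\lambda}+\frac{3\hbar^2}{4(x-\lambda)^2}.
\end{gather*}

\begin{theo}[{\cite[Theorem 1.2]{I1}}]\label{thm:V}
Let $\lambda$ be a 1-parameter solution of $(P_{\rm II})$ with leading term
$\lambda_0$. Let $V$ be the Voros coefficient of $(SL_{\rm II})$, and let
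$U=\eta\int_\infty^t(\lambda-\lambda_0)\,dt$. Then $2V-U$ is also equal to the
right-hand side of \eqref{eq:main}.
\end{theo}

The purpose of this paper is to give a simpler, self-contained proof of both
theorems.

The proof in \cite{I1} adapts Takei's treatment of the Weber equation \cite{T}.
A B\"acklund transformation turns $W(c)-W(c-\hbar)$ into a limit of a
difference of divergent quantities. Leading terms cancel twice in one of these
quantities, so several series must be expanded to three terms at $t=\infty$.
One also needs a closed form of the action integral, a residue computation for
the even part of the Riccati solution, and Takei's lemma on the resulting
difference equation. For Theorem~\ref{thm:V} the procedure is carried out again
with a Schlesinger transformation. Further Voros coefficients of Painlev\'e
equations are computed in \cite{I2,I3}; for linear equations see
\cite{KoT,IK,IKT,AU}.

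We keep the idea of shifting $c$, but avoid these computations. We write each
of the two problems as a system $\hbar y'=My$ whose two components solve the
scalar equation at $c+\hbar/2$ and at $c-\hbar/2$. Let $r$ and $r^\dagger$ be
the ratios of the components of its two WKB solutions. We compute $r$ from the
\emph{second} row of the system and $r^\dagger$ from the \emph{first}. Then
nothing cancels, and at infinity $r/r^\dagger$ is asymptotic to $M_{12}M_{21}$
times a factor independent of $c$. This gives the formula
(Proposition~\ref{prop:key})
\[
2\hbar\,\partial_c(\text{Voros coefficient})
=-\lim_{\infty}\Bigl[\frac{\hbar\partial_c/2}{\sinh(\hbar\partial_c/2)}
\log(M_{12}M_{21})\Bigr]_{\text{positive powers of }\hbar}.
\]
The relevant factor of $M_{12}M_{21}$ is $c^2$ for $(P_{\rm II})$ and $c$ for
$(SL_{\rm II})$. Both theorems follow, and these two exponents account for the
factor $2$ in $W=2V-U$.

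I have not found this formula in the literature. The other ingredients are
known. Lemma~\ref{lem:sym} is the classical B\"acklund transformation written
symmetrically, and \eqref{eq:JM} is the Lax matrix of Jimbo and Miwa \cite{JM}.
Treating the shift as a differential operator of infinite order, and fixing
constants by homogeneity, are standard devices; see \cite[\S4.6]{IKT} and
\cite[\S3]{AU}. Lemma~\ref{lem:const}, which is needed only for
Theorem~\ref{thm:V}, follows \cite[Proposition 2.1]{AKT} and
\cite[\S5.1]{I1}. Everything we use from these sources is proved below.

In Section~5 we recover the jump of the Borel sums. The passage from this jump
to a connection formula for true solutions of $(P_{\rm II})$ is made in
\cite{I1} under Borel summability assumptions, which we do not address.

\section{Formal solutions and Voros coefficients}

\subsection{The 0-parameter solution and two Riccati equations}

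Let $\lambda_0(t,c)$ be a root of $2\lambda_0^3+t\lambda_0+c=0$, and put
$\Delta=6\lambda_0^2+t$. Where $\Delta\ne0$, there is a unique formal solution
$\lambda^{(0)}=\lambda_0+O(\hbar)$ of $(P_{\rm II})$, the \emph{0-parameter
solution}. By uniqueness it is even in $\hbar$. Substituting it into $Q$ gives
an even series $Q^{(0)}$ with leading term
\[
Q_0=(x-\lambda_0)^2(x^2+2\lambda_0x+3\lambda_0^2+t).
\]

The linearization of $(P_{\rm II})$ at $\lambda^{(0)}$, and $(SL_{\rm II})$
with $\lambda=\lambda^{(0)}$, both have the form $\hbar^2\psi''=q\psi$, where
$q=q_0+O(\hbar^2)$ and ${}'=\partial_z$. We treat them together, using the
following dictionary. Here $\kappa=-i\,t^{1/2}/\sqrt2$, so that $t=-2\kappa^2$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c|c|c|c}
\text{case}& z & q & q_0 & T & \cV & w & g\\ \hline
(P) & t & 6(\lambda^{(0)})^2+t & \Delta & R & W & 1/\kappa & 2\kappa\\
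(SL) & x & Q^{(0)} & Q_0 & S^{(0)} & V^{(0)} & 1/x & x^2
\end{array}
\]

Let $\cK$ be the field of rational expressions in $z,t,c,\lambda_0,\sqrt{q_0}$,
and let $\dagger$ be the involution changing the sign of $\sqrt{q_0}$. The
Riccati equation $T^2+T'=\eta^2q$ has exactly two formal solutions,
\[
T=\eta\sqrt{q_0}-\frac{q_0'}{4q_0}+\sum_{j\ge1}\hbar^jT_j\quad(T_j\in\cK)
\qquad\text{and}\qquad T^\dagger .
\]
Put $T_\odd=(T-T^\dagger)/2$. Then $T_\odd-\eta\sqrt{q_0}$ contains only
positive powers of $\hbar$.

On the Riemann surface of $\sqrt{q_0}$ (which in case $(P)$ is a double cover
of that of $\lambda_0$), let $\infty$ be the point over $z=\infty$ where
$\sqrt{q_0}\sim g$ and, in case $(P)$, $\lambda_0\sim\kappa$. The function $w$
is a local coordinate there.

\begin{defi}
Let $\gamma$ be a path on this surface from $\infty^\dagger$ to $\infty$ whose
interior lies over the finite $z$-plane and avoids the zeros of $q_0$. The
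\emph{Voros coefficient} is
\begin{equation}\label{eq:def}
\cV=\frac12\int_\gamma\bigl(T_\odd-\eta\sqrt{q_0}\bigr)\,dz .
\end{equation}
\end{defi}

The branches are those of \cite{I1}, where $\gamma$ is a particular path around
a simple turning point. Our argument applies to every $\gamma$.

\subsection{Homogeneity and leading terms}

Give $x,\lambda,\kappa$ weight $1$, give $t,\nu$ weight $2$, and give $c,\hbar$
weight $3$. All the equations above are homogeneous, so $T\,dz$ and $\cV$ have
weight $0$.

For power series $f_1,f_2$ in $\hbar$, we write $f_1\simeq f_2$ if every
coefficient of $f_1/f_2-1$ is holomorphic near $w=0$, jointly with the
parameters, and vanishes at $w=0$.

\begin{lemm}\label{lem:lead}
We have $\hbar T\simeq g$ and $\hbar T^\dagger\simeq-g$, and the coefficients
of $(T_\odd-\eta\sqrt{q_0})\,dz$ are holomorphic at $w=0$. In case $(P)$ we
also have $\lambda^{(0)}\simeq\kappa$, and the coefficients of
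$(\lambda^{(0)}-\lambda_0)\,dt$ are holomorphic at $w=0$.
\end{lemm}

\begin{proof}
In case $(P)$, the ratio $f=\lambda_0/\kappa$ satisfies
$f^3-f+c/(2\kappa^3)=0$. So $f$ and $\sqrt\Delta/(2\kappa)$ are holomorphic
functions of $c/\kappa^3$, equal to $1$ at the origin. The recursions for the
higher coefficients divide only by powers of $\sqrt\Delta$. Counting weights,
we see that the coefficient of $\hbar^j$ in $\lambda^{(0)}$, $\hbar R$ or
$\hbar R^\dagger$ is $\kappa^{1-3j}$ times a holomorphic function of
$c/\kappa^3$. This gives all the claims.

In case $(SL)$, the coefficients of $q-q_0$ are bounded at $x=\infty$, we have
$q_0'/q_0=O(x^{-1})$, and each step of the recursion divides by
$2\sqrt{q_0}\sim2x^2$. By induction, $T_j$ and $T_j^\dagger$ are $O(x^{-2})$
for $j\ge1$.
\end{proof}

In particular, \eqref{eq:def} converges termwise and may be differentiated
under the integral sign.

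\subsection{Voros coefficients from a $2\times2$ system}

For a series $f$, let $f_\pm=e^{\pm\hbar\partial_c/2}f$ be the result of
replacing $c$ by $c\pm\hbar/2$ and re-expanding. (On the unknowns $y_\pm$ and
$u_\pm$ below, the signs are only labels.) The identity
$s/(e^{s/2}-e^{-s/2})=s/(e^{s/2}-1)-s/(e^s-1)$ gives
\begin{equation}\label{eq:B}
\cB:=\frac{\hbar\partial_c/2}{\sinh(\hbar\partial_c/2)}
=1+\sum_{n\ge1}\frac{(2^{1-2n}-1)B_{2n}}{(2n)!}(\hbar\partial_c)^{2n},
\qquad \cB(f_+-f_-)=\hbar\,\partial_cf .
\end{equation}
For an invertible series $f=f_0+O(\hbar)$ in $\cK[[\hbar]]$, put
\[
\cL(f)=\cB\log f-\log f_0 .
\]
Only derivatives of $\log f_0$ occur here, so $\cL(f)\in\hbar\cK[[\hbar]]$.
The map $\cL$ turns products into sums, commutes with $\dagger$, and kills
functions independent of $c$ and $\hbar$. If $f\simeq1$, then $\cL(f)\to0$
termwise as $w\to0$.

Finally, put $\omega=0$ in case $(P)$, and $\omega=1/(2(x-\lambda^{(0)}))$ in
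case $(SL)$.

\begin{prop}\label{prop:key}
Let $M$ be a $\dagger$-invariant $2\times2$ matrix over $\cK[[\hbar]]$ such
that $M_{11}\simeq g$, $M_{22}\simeq-g$, and $M_{12}M_{21}$ is invertible.
Suppose that
\begin{equation}\label{eq:hyp}
\hbar\begin{pmatrix}y_+\\y_-\end{pmatrix}'
=M\begin{pmatrix}y_+\\y_-\end{pmatrix}
\quad\text{implies}\quad
\hbar^2(\partial_z-\omega_\pm)^2y_\pm=q_\pm y_\pm .
\end{equation}
Then
\[
2\hbar\,\partial_c\cV=-\lim_{w\to0}\cL(M_{12}M_{21}).
\]
\end{prop}

\begin{proof}
Since $M_{12}$ is invertible, the system is equivalent to the scalar equation
for $y_+$, with $y_-$ given by the first row. It therefore has a formal
solution
\[
y_+=\exp\int(T_++\omega_+)\,dz,\qquad y_-=r\,y_+\qquad(r\in\cK[[\hbar]]).
\]
The second row shows that $r$ is invertible, because $M_{21}$ is. By
\eqref{eq:hyp}, the series $y_-'/y_--\omega_-$ solves the Riccati equation for
$q_-$. It begins with $\eta\sqrt{q_0}$, so it equals $T_-$. Hence
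\begin{equation}\label{eq:r}
r'/r=T_--T_++\omega_--\omega_+ .
\end{equation}

Put $\rho=r/r^\dagger$. Subtracting from \eqref{eq:r} its image under
$\dagger$ gives
\[
2\bigl((T_\odd)_+-(T_\odd)_-\bigr)=-\rho'/\rho .
\]
Apply $\cB$ and discard the term of order $\hbar^0$:
\[
2\hbar\,\partial_c\bigl(T_\odd-\eta\sqrt{q_0}\bigr)=-\partial_z\cL(\rho).
\]
The coefficients of $\cL(\rho)$ are single-valued on the Riemann surface, and
they change sign under $\dagger$ because $\rho^\dagger=1/\rho$. Integration
along $\gamma$ therefore yields
\[
2\hbar\,\partial_c\cV=-\lim_{w\to0}\cL(\rho).
\]

Now use the second row of the system, and the image of the first row under
$\dagger$. By Lemma~\ref{lem:lead},
\[
\frac{M_{21}}{r}=\hbar(T_-+\omega_-)-M_{22}\simeq2g,\qquad
M_{12}\,r^\dagger=\hbar(T_+^\dagger+\omega_+)-M_{11}\simeq-2g .
\]
Multiplying, we get $\rho\simeq-M_{12}M_{21}/(4g^2)$. As $g$ is independent of
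$c$ and $\hbar$, the proposition follows.
\end{proof}

\section{The Voros coefficient of $(P_{\rm II})$}

\subsection{A symmetric form of $(P_{\rm II})$}

In this section ${}'=d/dt$. Write
\[
\lambda_\pm=(\lambda^{(0)})_\pm,\qquad p=\frac{c}{\lambda_++\lambda_-}.
\]

\begin{lemm}\label{lem:sym}
The pair of equations
\begin{equation}\label{eq:sym}
\pm\hbar u_\pm'=u_\pm^2+\frac t2+\frac{c}{u_++u_-}
\end{equation}
implies
\begin{equation}\label{eq:shifted}
\hbar^2u_\pm''=2u_\pm^3+tu_\pm+c\pm\frac\hbar2 .
\end{equation}
Moreover, $u_\pm=\lambda_\pm$ is a solution of \eqref{eq:sym}.
\end{lemm}

\begin{proof}
Subtracting the two equations gives $\hbar(u_++u_-)'=u_+^2-u_-^2$. Thus
$v=c/(u_++u_-)$ satisfies $\hbar v'=v(u_--u_+)=\pm(c-2vu_\pm)$.
Differentiating \eqref{eq:sym}, we obtain
\[
\hbar^2u_\pm''=2u_\pm\Bigl(u_\pm^2+\frac t2+v\Bigr)\pm\frac\hbar2+c-2vu_\pm,
\]
which is \eqref{eq:shifted}.

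At $\hbar=0$, the pair \eqref{eq:sym} is solved by $u_\pm=\lambda_0$, and the
Jacobian determinant of the right-hand sides there is
$4\lambda_0^2-c/\lambda_0=\Delta\ne0$. So \eqref{eq:sym} has a formal solution
$u_\pm=\lambda_0+O(\hbar)$. The only such solution of \eqref{eq:shifted} is
$\lambda_\pm$.
\end{proof}

\subsection{Determination of $W$}

\begin{proof}[Proof of Theorem~\ref{thm:W}]
Put $u_\pm=\lambda_\pm+\epsilon y_\pm$ with $\epsilon^2=0$. Then
\eqref{eq:sym} becomes $\hbar y'=My$, where
\[
M=\begin{pmatrix}2\lambda_+-k&-k\\ k&k-2\lambda_-\end{pmatrix},
\qquad k=\frac{c}{(\lambda_++\lambda_-)^2}\simeq-\frac{c}{2t},
\]
and \eqref{eq:shifted} becomes $\hbar^2y_\pm''=(6\lambda_\pm^2+t)y_\pm$. So
Lemma~\ref{lem:sym} gives \eqref{eq:hyp}. Since $\lambda_\pm\simeq\kappa$, we
have $M_{11}\simeq2\kappa$, $M_{22}\simeq-2\kappa$ and
$M_{12}M_{21}\simeq-c^2/(4t^2)$. Proposition~\ref{prop:key} and \eqref{eq:B}
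give
\begin{equation}\label{eq:dW}
\hbar\,\partial_cW=-\cL(c)
=\sum_{n\ge1}\frac{(2^{1-2n}-1)B_{2n}}{2n}\Bigl(\frac\hbar c\Bigr)^{2n}.
\end{equation}
As $W$ has weight $0$, it is a series in positive powers of $\hbar/c$ with
constant coefficients. Integrating \eqref{eq:dW} termwise gives
\eqref{eq:main}.
\end{proof}

\section{The Voros coefficient of $(SL_{\rm II})$}

\subsection{Reduction to the 0-parameter solution}

A \emph{1-parameter solution} is a formal solution of $(P_{\rm II})$ of the
form
\[
\lambda=\sum_{m\ge0}\theta^m\lambda^{(m)},\qquad
\theta=\alpha\,\eta^{-1/2}\exp\Bigl(\eta\int^t\sqrt\Delta\,dt\Bigr),
\]
where the $\lambda^{(m)}$ are power series in $\hbar$ and $\alpha$ is a free
parameter. Its normalization plays no role here. For such a $\lambda$, the
equation $S^2+\partial_xS=\eta^2Q$ has a unique formal solution
$S=\sum_m\theta^mS^{(m)}$ with $S^{(0)}$ as in Section~2.1. With $\dagger$
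changing the sign of $\sqrt{Q_0}$ only, put $S_\odd=(S-S^\dagger)/2$ and
\[
V=\frac12\int_\gamma\bigl(S_\odd-\eta\sqrt{Q_0}\bigr)\,dx .
\]
The coefficients of $Q-Q_0$ are still bounded at $x=\infty$. Hence the
integrand is termwise $O(x^{-2})$, as in Lemma~\ref{lem:lead}.

We have
$\partial_t(\theta^mf)=\eta\,\theta^m(m\sqrt\Delta+\hbar\partial_t)f$, and for
$m\ge1$ the operator $m\sqrt\Delta+\hbar\partial_t$ is invertible on formal
series. So there is a unique series $U=\sum_m\theta^mU^{(m)}$ with
\[
\partial_tU=\eta(\lambda-\lambda_0),\qquad
U^{(0)}=\eta\int_\infty^t(\lambda^{(0)}-\lambda_0)\,dt,
\]
where the integral starts at the point $\infty$ of case $(P)$. This is the
series $U$ of Theorem~\ref{thm:V}.

\begin{lemm}\label{lem:const}
The series $2V-U$ is independent of $t$ and equals $2V^{(0)}-U^{(0)}$.
\end{lemm}

\begin{proof}
Let $A=1/(2(x-\lambda))$, and let the subscripts $t,x$ denote derivatives. Then
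\[
Q_t=AQ_x+2A_xQ-\tfrac12\hbar^2A_{xxx},
\]
because by $(P_{\rm II})$ both sides equal
\[
x^2-\lambda^2-\frac{2\lambda^3+t\lambda+c}{x-\lambda}
-\frac{\nu^2}{(x-\lambda)^2}+\frac{3\hbar\nu}{2(x-\lambda)^3}.
\]
On substituting $Q=\hbar^2(S^2+S_x)$, this identity becomes
$(2S+\partial_x)E=0$, where $E=S_t-(AS-\frac12A_x)_x$. Looking at the lowest
term of $E$, first in $\theta$ and then in $\hbar$, we see that $E=0$. Taking
odd parts gives $\partial_tS_\odd=\partial_x(AS_\odd)$, whose leading term is
$\partial_t\sqrt{Q_0}=\partial_x(A_0\sqrt{Q_0})$ with
$A_0=1/(2(x-\lambda_0))$. Therefore
\[
\partial_tV=\lim_{x\to\infty}\bigl(AS_\odd-\eta A_0\sqrt{Q_0}\bigr)
=\eta\lim_{x\to\infty}(A-A_0)\sqrt{Q_0}
=\tfrac12\eta(\lambda-\lambda_0).
\]
Thus $\partial_t(2V-U)=0$. The terms with $m\ge1$ then vanish, since
$m\sqrt\Delta+\hbar\partial_t$ is invertible.
\end{proof}

\subsection{Determination of $2V-U$}

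\begin{proof}[Proof of Theorem~\ref{thm:V}]
Consider the system $\hbar\,\partial_xy=My$ with
\begin{equation}\label{eq:JM}
M=\begin{pmatrix}a&x-\lambda_+\\-2p(x-\lambda_-)&-a\end{pmatrix},
\qquad a=x^2+\frac t2+p .
\end{equation}
Eliminating $y_\mp$ gives
\[
\hbar^2(\partial_x-\omega_\pm)^2y_\pm=
\Bigl[a^2-2p(x-\lambda_+)(x-\lambda_-)
\pm\hbar\Bigl(2x-\frac{a}{x-\lambda_\pm}\Bigr)
+\frac{3\hbar^2}{4(x-\lambda_\pm)^2}\Bigr]y_\pm .
\]
Put $\nu_\pm=\hbar\,\partial_t\lambda_\pm$. Lemma~\ref{lem:sym} says that
$a=x^2-\lambda_\pm^2\pm\nu_\pm$. So the third term in the bracket is
$\pm\hbar(x-\lambda_\pm)-\hbar\nu_\pm/(x-\lambda_\pm)$. The polynomial part of
the bracket is thus $x^4+tx^2+(2c\pm\hbar)x+\text{const}$, and it takes the
value $\nu_\pm^2$ at $x=\lambda_\pm$. Hence the bracket is $(Q^{(0)})_\pm$,
and \eqref{eq:hyp} holds.

As $x\to\infty$, we have $a\simeq x^2$ and $M_{12}M_{21}\simeq-2px^2$.
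Proposition~\ref{prop:key} gives $2\hbar\,\partial_cV^{(0)}=-\cL(p)$. By
Lemma~\ref{lem:const}, the series
\[
\hbar\,\partial_c(2V-U)=-\cL(p)-\hbar\,\partial_cU^{(0)}
\]
is independent of $t$. Let $t\to\infty$ on the right-hand side, along the path
defining $U^{(0)}$. By Lemma~\ref{lem:lead} we have $p\simeq c/(2\kappa)$ and
$\partial_cU^{(0)}\to0$, so the limit is $-\cL(c)$. Thus $2V-U$ satisfies the
same equation \eqref{eq:dW} as $W$. Like $W$, it has weight $0$ and contains
only positive powers of $\hbar$. Hence $2V-U=W$.
\end{proof}

\section{The parametric Stokes phenomenon for the Voros coefficients}

We end with the consequence of the two theorems that enters both derivations
of the connection formula in \cite{I1}. The computation is the standard one
(cf.\ \cite{T}). For $\eta>0$ and small $\varepsilon>0$, let $\cS^\pm$ denote
the Borel sum taken at $\arg c=\pi/2\pm\varepsilon$ and continued analytically
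to $\arg c=\pi/2$.

\begin{cor}[{\cite[Corollaries 3.1 and 5.1]{I1}}]
We have
\[
\cS^-[e^W]=(1+e^{2\pi ic\eta})\,\cS^+[e^W],
\]
and the same holds with $2V-U$ in place of $W$.
\end{cor}

\begin{proof}
By \eqref{eq:main} and \eqref{eq:B}, the Borel transform of $W=2V-U$ is
\[
\frac{c}{\zeta^2}-\frac{1}{2\zeta\sinh(\zeta/2c)} .
\]
It has simple poles at $\zeta=-2\pi imc$ for integers $m\ne0$, with residues
$(-1)^m/(2\pi im)$, and it is bounded outside small discs around them. At
$\arg c=\pi/2$ the poles with $m\ge1$ lie on the positive real axis. The
Laplace contour of $\cS^-$ passes above them, and that of $\cS^+$ passes below.
Therefore
\[
\cS^-[W]-\cS^+[W]=\sum_{m\ge1}\frac{(-1)^{m+1}}{m}\,e^{2\pi imc\eta}
=\log(1+e^{2\pi ic\eta}).
\]
Borel summation commutes with the exponential, so the corollary follows.
\end{proof}

\end{document}
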